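\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Om}{\Omega}
\newcommand{\bO}{{\partial\Omega}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\step}[1]{\par\smallskip\noindent$\boxed{#1}$\ }

\title{The Stokes problem with Navier slip boundary condition on
$W^{2-1/s}_s$ domains: Reduction to the scalar Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
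Antil, Nochetto and Sodr\'e proved that the stationary Stokes problem with
Navier slip boundary condition is well posed in $W^1_r\times L^r$,
$s'\le r\le s$, on bounded domains of $\R^n$ of class $W^{2-1/s}_s$, $s>n$.
We give a short proof of this theorem, endpoints included. We append one scalar
unknown to the velocity and apply a Householder reflection built from the unit
normal. Up to compact terms, this splits the vector Laplacian with slip condition
into one Dirichlet and $n$ Neumann problems, on the whole domain at once.
A Rellich identity then provides a change of unknowns that makes the Stokes
operator triangular. The only elliptic theory we quote is the classical one for
the scalar Laplacian on $C^{1,\alpha}$ domains.
\end{abstract}

\section{Introduction}

Let $2\le n<s<\infty$, and let $\Om\subset\R^n$ be a bounded connected open set
of class $W^{2-1/s}_s$. Thus, near each boundary point and in suitable Cartesian
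coordinates, $\Om$ is the region below the graph of a function
$\omega\in W^{2-1/s}_{s,\mathrm{loc}}(\R^{n-1})$. By Sobolev embedding, $\Om$ is of
class $C^{1,1-n/s}$. We consider the Stokes system
\begin{subequations}\label{eq:strong}
\begin{equation}
 -\dv\sigma(u,p)=f,\qquad \dv u=g\qquad\text{in }\Om,
\end{equation}
subject to Navier's condition
\begin{equation}
 u\cdot\nu=h,\qquad \big(\beta u+\sigma(u,p)\nu\big)_{\tan}=\xi
 \qquad\text{on }\bO .
\end{equation}
\end{subequations}
Here $\nu$ is the outer unit normal, $\varepsilon(u)=\nabla u+\nabla u^\top$,
$\sigma(u,p)=2\eta\,\varepsilon(u)-pI$ with a constant $\eta>0$, and
$\beta\ge0$ is a friction coefficient.

The study of \eqref{eq:strong} goes back to Solonnikov--\v S\v cadilov \cite{SoSc},
and Beir\~ao da Veiga \cite{BdV} developed the Hilbert space theory. For $C^{1,1}$
domains in $\R^3$, the $L^r$ theory is due to Amrouche--Seloula \cite{AS} (for a
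closely related condition on the vorticity), Amrouche--Rejaiba \cite{AR}, and
Acevedo Tapia--Amrouche--Conca--Ghosh \cite{AACG}.
Antil--Nochetto--Sodr\'e \cite{ANS} reached the class $W^{2-1/s}_s$. Their proof
solves the Stokes system in $\R^n$ and in a half-space, constructs $W^2_s$ charts,
transports vector fields by the Piola transform, glues local inverses together,
and obtains uniqueness for $r<2$ by iteratively improving integrability.
More recently, Breit--Schwarzacher \cite{BS} treated, for $n=2,3$, boundaries in
Sobolev multiplier classes and a whole scale of fractional spaces. They also start
from the half-space problem, and use the charts of Maz'ya--Shaposhnikova \cite{MS}.
Our aim is a simpler proof of the main theorem of \cite{ANS}.

That theorem concerns the case $h=0$, $\beta=0$, which we assume until
\S\ref{s:ext}. For $1<r<\infty$ and $r'=r/(r-1)$, let
\[
 \V_r:=\{v\in W^1_r(\Om)^n:\ v\cdot\nu=0\text{ on }\bO\},\qquad
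 Y_r:=\V_r\times L^r(\Om).
\]
Let $Z$ be the space of rigid motions $x\mapsto Bx+b$, $B^\top=-B$, that are
tangent to $\bO$, and set
\[
 \cN:=Z\times\R,\qquad
 X_r:=Y_r/\cN=(\V_r/Z)\times(L^r(\Om)/\R),
\]
with the quotient norm. The Stokes form on $Y_r\times Y_{r'}$ is
\begin{equation}\label{eq:S}
 \cS(u,p)(v,q):=\int_\Om \eta\,\varepsilon(u):\varepsilon(v)-p\dv v+q\dv u .
\end{equation}
It vanishes if either argument lies in $\cN$, because $\varepsilon(z)=0$ and
$\dv z=0$ for $z\in Z$, and $\int_\Om\dv v=0$ for tangential $v$. Hence it is well
defined on $X_r\times X_{r'}$. With the data $f,g,\xi$ collected in a functional
$\cF$, the weak form of \eqref{eq:strong} is
\begin{equation}\label{eq:weak}
 (u,p)\in X_r:\qquad \cS(u,p)(v,q)=\cF(v,q)\quad\forall\,(v,q)\in X_{r'} .
\end{equation}

\begin{theorem}[well-posedness {\cite[Theorem 1.1]{ANS}}]\label{T:main}
Let $\Om\subset\R^n$ be a bounded domain of class $W^{2-1/s}_s$, $n<s<\infty$, and
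let $s'\le r\le s$. Then \eqref{eq:weak} has exactly one solution for each
$\cF\in X_{r'}^*$, and
\[
 \|(u,p)\|_{X_r}\le C(\Om,\eta,n,r)\,\|\cF\|_{X_{r'}^*}.
\]
\end{theorem}

We prove directly that $\cS$ has index zero. An energy identity and a dimension
count then finish the proof. The argument needs no flattening of $\bO$, no Stokes
theory in $\R^n$ or the half-space, no Korn inequality, no inf-sup condition for
the divergence, and no iteration on $r$. We do quote the $W^1_r$ and $C^1$ theory
of the scalar Laplacian, whose standard proofs use local charts. That theory holds
for all $1<r<\infty$ on every $C^{1,\alpha}$ domain, where the conclusion of
Theorem~\ref{T:main} may fail (Proposition~\ref{P:sharp}). Every step involving
the slip condition or the Sobolev regularity of $\bO$ is proved here.

Several ingredients have a history. We take from \cite{ANS} the Fredholm point of
view and the use of a $W^1_s$ extension of $\nu$ as a multiplier. On a flat
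boundary, the splitting of the slip condition into Dirichlet and Neumann
conditions is well known; see \cite[\S3.3]{Ga}. Lemma~\ref{L:null} is a low
regularity version of the classical fact that the strain and vorticity forms of
the slip condition differ by a curvature term; see \cite[Theorem 3.1.1.1]{Gr} and
\cite{AR,AACG}. For the vorticity form, the pressure is decoupled through a Neumann
problem in \cite{AS}. Second order estimates such as Lemma~\ref{L:neumann} are known
from multiplier theory \cite[Chapter 14]{MS}, \cite[Appendix B]{BS}; we derive ours
from an identity of Rellich type \cite{Re} by transposition. Finally, our
reflection expresses the familiar fact that the tangent bundle of an oriented
hypersurface becomes trivial after adding a line. We have not seen it used for
this problem.

Section~\ref{s:not} fixes notation, and the rest is arranged as follows.
\begin{description}
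\item[\S\ref{s:scalar}] states the two scalar results that we quote.
\item[\S\ref{s:refl}] introduces the reflection and applies it to the vector
Laplacian and to the symmetric gradient.
\item[\S\ref{s:neu}] shows that gradients of Neumann solutions belong to $\V_r$.
\item[\S\ref{s:stokes}] proves Theorem~\ref{T:main}.
\item[\S\ref{s:ext}] adds $h$ and $\beta$, and shows that the range of $r$ is
sharp. It is not needed for Theorem~\ref{T:main}.
\end{description}

\section{Notation}\label{s:not}

Function spaces are taken over $\Om$ unless otherwise indicated, and
$\mathring W^1_r$ is the closure of $C_c^\infty$ in $W^1_r$. We write
$\langle\phi,\psi\rangle=\int_\Om\phi\psi$ and
\[
 a(\phi,\psi):=\int_\Om\nabla\phi\cdot\nabla\psi+\phi\psi .
\]
For vector fields, $a$ is summed over the components. The symbol $\lesssim$ hides
constants that depend only on $\Om,n,r,s$.

A bounded bilinear form on a product $X\times Y$ of Banach spaces is identified
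with the operator $X\to Y^*$ it induces. In this sense it may be \emph{compact},
\emph{invertible}, or Fredholm \emph{of index zero}. We write $b_1\simeq b_2$ if
$b_1-b_2$ is compact. We use the following standard facts
\cite[Chapters 21, 27]{Lax}. Compactness is preserved by exchanging the arguments,
and by composing either one with a bounded operator. For reflexive spaces,
invertibility is preserved by exchanging the arguments. Having index zero is
preserved by compact perturbations, by composition with isomorphisms, and by adding
or removing an invertible direct summand.

We also use the divergence theorem in the form
\begin{equation}\label{eq:gauss}
 \int_\Om\dv F=\int_\bO F\cdot\nu
 \qquad\text{if } F\in C(\cO)^n\text{ and }\dv F\in L^1 .
\end{equation}
It follows from the smooth case by a partition of unity, translation and
mollification.

\section{The Scalar Case}\label{s:scalar}

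The following proposition contains all the elliptic theory that we assume.

\begin{proposition}[Dirichlet and Neumann problems]\label{P:scalar}
Let $\Om$ be a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$. Let $H_r$ stand either
for $\mathring W^1_r$ (Dirichlet case) or for $W^1_r$ (Neumann case).
\begin{enumerate}
\item[(i)] For $1<r<\infty$, the form $a$ is invertible on $H_r\times H_{r'}$.
\item[(ii)] If $f\in C_c^\infty$, the solution $\psi\in H_2$ of
$a(\psi,\cdot)=\langle f,\cdot\rangle$ belongs to $C^1(\cO)\cap C^\infty(\Om)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On bounded $C^1$ domains, $\int_\Om\nabla\phi\cdot\nabla\psi$ is invertible on
$\mathring W^1_r\times\mathring W^1_{r'}$ and on $(W^1_r/\R)\times(W^1_{r'}/\R)$
for all $1<r<\infty$ \cite{Si,SiSo}. So its compact perturbation $a$ has index zero
on $H_r\times H_{r'}$. If $r\ge2$, then $H_r\subset H_{r'}$ and $a$ is injective by
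positivity, hence invertible. Symmetry gives the case $r<2$. For (ii), see
\cite[Theorem 8.34]{GT} in the Dirichlet case and \cite[Theorem 1.7]{DLK} in the
Neumann case.
\end{proof}

The function $\psi$ in (ii) lies in $H_r$ for every $r$, and by density
\begin{equation}\label{eq:allr}
 a(\chi,\psi)=\langle\chi,f\rangle\qquad\forall\,\chi\in H_r,\quad 1<r<\infty .
\end{equation}
It satisfies $\Delta\psi=\psi-f$, and the boundary condition holds pointwise. In the
Dirichlet case $\psi=0$ on $\bO$, so $\nabla\psi$ is parallel to $\nu$ there. In
the Neumann case, \eqref{eq:gauss} applied to $\chi\nabla\psi$, with $\chi$ smooth,
gives $\nabla\psi\cdot\nu=0$.

\section{Sobolev Domains and the Householder Reflection}\label{s:refl}

In \S\S\ref{s:refl}--\ref{s:stokes} we assume the hypotheses of
Theorem~\ref{T:main}. They are symmetric in $r$ and $r'$. We define
$t\in(r,\infty]$ by $1/t=1/r-1/s$.

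\subsection{The reflection}

\begin{lemma}[lower order terms]\label{L:lot}
The embedding $W^1_r\subset L^t$ is compact, and multiplication by a function in
$W^1_s$ is bounded on $W^1_r$. If $b,c\in L^s$, the forms
\[
 \int_\Om b\,\phi\,\partial_i\psi,\qquad
 \int_\Om b\,\psi\,\partial_i\phi,\qquad
 \int_\Om bc\,\phi\psi
\]
are compact on $W^1_r\times W^1_{r'}$.
\end{lemma}

\begin{proof}
Since $1/r-1/t=1/s<1/n$, the first claim is the Rellich--Kondrachov theorem. This
includes the endpoint $r=s>n$, $t=\infty$. By H\"older's inequality,
$\phi\mapsto b\phi$ is then compact from $W^1_r$ to $L^r$, and likewise for $r'$.
The other claims follow from this, the product rule, and $W^1_s\subset C(\cO)$.
\end{proof}

Locally $\nu=(-\nabla\omega,1)/\sqrt{1+|\nabla\omega|^2}$ is a Lipschitz function
of $\nabla\omega$, so $\nu\in W^{1-1/s}_s(\bO)^n$. By the trace theorem there is
$N\in(W^1_s)^n$ with $N=\nu$ on $\bO$. This is our only use of the Sobolev
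regularity of $\bO$.

Let $e_0,\dots,e_n$ be the standard basis of $\R\times\R^n$, and define on $\cO$
\begin{equation}\label{eq:R}
 m:=(-1,N),\qquad R:=I-2\,\frac{m\otimes m}{|m|^2}.
\end{equation}
The matrix $R$ is symmetric and orthogonal, and its entries belong to $W^1_s$
because $|m|\ge1$. On $\bO$ we have $|m|^2=2$, whence
\begin{equation}\label{eq:Re0}
 Re_0=e_0+m=(0,\nu)\qquad\text{on }\bO .
\end{equation}
Let $T_j\in(W^1_s)^n$ consist of the last $n$ components of $Re_j$. The vectors
$Re_0,\dots,Re_n$ are orthonormal, so
\begin{equation}\label{eq:frame}
 u=\sum_{j=0}^n(T_j\cdot u)\,T_j\quad\forall\,u\in\R^n,
 \qquad\text{and}\qquad
 T_0=\nu,\quad T_j\cdot\nu=0\ \ (j\ge1)\quad\text{on }\bO .
\end{equation}
Accordingly, we put $H^0_r:=\mathring W^1_r$ and $H^j_r:=W^1_r$ for $1\le j\le n$.

\begin{lemma}[splitting of the boundary condition]\label{L:split}
Multiplication by $R$ is an isomorphism from $W^1_r\times\V_r$ onto
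$H^0_r\times\dots\times H^n_r$. In particular, a field $u$ belongs to $\V_r$ if and
only if $T_j\cdot u\in H^j_r$ for $0\le j\le n$, and then $\|u\|_{W^1_r}$ is
comparable to $\sum_j\|T_j\cdot u\|_{W^1_r}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:lot}, $R$ is a bounded involution of $(W^1_r)^{n+1}$. For
$U=(\theta,u)$, \eqref{eq:Re0} shows that $(RU)\cdot e_0=U\cdot Re_0$ has trace
$u\cdot\nu$. This proves the first claim. For the second, take $\theta=0$, so that
$(RU)\cdot e_j=T_j\cdot u$.
\end{proof}

\subsection{The vector Laplacian has index zero}

\begin{lemma}[vector Laplacian]\label{L:lap}
The form $a$ has index zero on $\V_r\times\V_{r'}$.
\end{lemma}

\begin{proof}
Let $U=(\theta,u)\in W^1_r\times\V_r$ and $V=(\vartheta,v)\in W^1_{r'}\times\V_{r'}$.
By Lemma~\ref{L:split} and Proposition~\ref{P:scalar}(i), the form $a(RU,RV)$ is
invertible. Since $R$ is orthogonal,
\[
 a(RU,RV)-a(U,V)=\sum_{i=1}^n\int_\Om
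 (\partial_iR)U\cdot R\,\partial_iV+R\,\partial_iU\cdot(\partial_iR)V
 +(\partial_iR)U\cdot(\partial_iR)V,
\]
which is compact by Lemma~\ref{L:lot}. Hence $a(U,V)=a(\theta,\vartheta)+a(u,v)$ has
index zero. The summand $a(\theta,\vartheta)$ is invertible by
Proposition~\ref{P:scalar}(i), and we remove it.
\end{proof}

\subsection{The symmetric gradient}

\begin{lemma}[transposed gradient]\label{L:null}
The form
\[
 \cD(u,v):=\int_\Om\nabla u:\nabla v^\top-\dv u\,\dv v
\]
is compact on $\V_r\times\V_{r'}$.
\end{lemma}

\begin{proof}
By \eqref{eq:frame} and Lemma~\ref{L:split}, it suffices to show that
$\cD(\phi T_j,\psi T_k)$ is compact on $H^j_r\times H^k_{r'}$ for all $j,k$. The terms
in which a derivative falls on $T_j$ or $T_k$ are compact by Lemma~\ref{L:lot}.
Therefore
\[
 \cD(\phi T_j,\psi T_k)\simeq\int_\Om\nabla\psi\cdot W\nabla\phi,
 \qquad W:=T_j\otimes T_k-T_k\otimes T_j .
\]
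Let $\phi,\psi\in C^\infty(\cO)$, where $\phi$ has compact support if $j=0$ and
$\psi$ has compact support if $k=0$. The field $F=\psi\,W\nabla\phi$ has zero normal
trace: it is tangential if $j,k\ge1$, and compactly supported otherwise. As $W$ is
skew, $\dv F$ contains no second derivatives of $\phi$, and \eqref{eq:gauss} gives
\[
 \int_\Om\nabla\psi\cdot W\nabla\phi
 =-\sum_{i,l=1}^n\int_\Om(\partial_iW_{il})\,\psi\,\partial_l\phi .
\]
By Lemma~\ref{L:lot}, the right side is compact on $H^j_r\times H^k_{r'}$. The
identity extends to this space by density.
\end{proof}

\section{Gradients of Neumann Solutions}\label{s:neu}

For $g\in L^r$, let $Gg\in W^1_r$ solve the Neumann problem
$a(Gg,\chi)=\langle g,\chi\rangle$ for all $\chi\in W^1_{r'}$. By
Proposition~\ref{P:scalar}(i), $G:L^r\to W^1_r$ is bounded, so $G$ is compact on
$L^r$. Moreover, $-\Delta Gg=g-Gg$.

\begin{lemma}[second derivatives]\label{L:neumann}
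The operator $E:=-\nabla G$ is bounded from $L^r$ to $\V_r$.
\end{lemma}

\begin{proof}
By density it suffices to prove that $\nabla\phi\in\V_r$ and
$\|\nabla\phi\|_{W^1_r}\lesssim\|g\|_{L^r}$ when $g\in C_c^\infty$ and $\phi=Gg$.
In this case $\phi\in C^1(\cO)\cap C^\infty(\Om)$ and $\nabla\phi\cdot\nu=0$ on $\bO$,
by \S\ref{s:scalar}. Fix $0\le j\le n$, and write $T=T_j$ and $w=T\cdot\nabla\phi$.

\step1 Given $f\in C_c^\infty$, let $\psi\in H^j_2$ be as in
Proposition~\ref{P:scalar}(ii). Thus $\psi$ solves the Dirichlet problem if $j=0$,
and the Neumann problem if $j\ge1$. Consider the Rellich field
\[
 F:=(T\cdot\nabla\phi)\nabla\psi+(T\cdot\nabla\psi)\nabla\phi
   -(\nabla\phi\cdot\nabla\psi)\,T\ \in\ C(\cO)^n .
\]
Each of its three terms has zero normal component on $\bO$. If $j\ge1$, this is
because $\nabla\psi$, $\nabla\phi$ and $T$ are tangential. If $j=0$, it is because
$\nabla\phi$ is tangential while $T$ and $\nabla\psi$ are normal. In $\Om$, the
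product rule gives
\[
 \dv F=w\,\Delta\psi+(T\cdot\nabla\psi)\,\Delta\phi+M\nabla\phi\cdot\nabla\psi,
 \qquad M:=\nabla T+\nabla T^\top-(\dv T)I .
\]
This is integrable, since $M\in L^s$, $\Delta\psi=\psi-f$ and $\Delta\phi=\phi-g$.
Hence \eqref{eq:gauss} yields
\begin{equation}\label{eq:rellich}
 \langle w,f\rangle=\ell(\psi),\qquad
 \ell(\chi):=\int_\Om w\chi+(\phi-g)\,T\cdot\nabla\chi+M\nabla\phi\cdot\nabla\chi .
\end{equation}

\step2 The functional $\ell$ does not depend on $f$. By H\"older's inequality and
$\|\phi\|_{W^1_r}\lesssim\|g\|_{L^r}$, its norm on $H^j_{r'}$ is
$\lesssim\|g\|_{L^r}+\|\nabla\phi\|_{L^t}$, which is finite because $\nabla\phi$ is
bounded. Proposition~\ref{P:scalar}(i) provides $\tilde w\in H^j_r$ with
$a(\tilde w,\cdot)=\ell$ on $H^j_{r'}$. By \eqref{eq:allr} and \eqref{eq:rellich},
\[
 \langle\tilde w,f\rangle=a(\tilde w,\psi)=\ell(\psi)=\langle w,f\rangle
 \qquad\forall\,f\in C_c^\infty .
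\]
So $w=\tilde w\in H^j_r$ and
$\|w\|_{W^1_r}\lesssim\|g\|_{L^r}+\|\nabla\phi\|_{L^t}$.

\step3 As $j$ was arbitrary, Lemma~\ref{L:split} gives $\nabla\phi\in\V_r$ and
\[
 \|\nabla\phi\|_{W^1_r}\lesssim\|g\|_{L^r}+\|\nabla\phi\|_{L^t}.
\]
Since $W^1_r\subset L^t$ is compact, Ehrling's lemma gives
$\|\nabla\phi\|_{L^t}\le\delta\|\nabla\phi\|_{W^1_r}+C_\delta\|\nabla\phi\|_{L^r}$
for each $\delta>0$. We absorb the first term for small $\delta$, and use
$\|\nabla\phi\|_{L^r}\lesssim\|g\|_{L^r}$.
\end{proof}

\section{The Stokes Operator}\label{s:stokes}

\subsection{$\cS$ has index zero}

\begin{proposition}[triangular form]\label{P:index}
The form $\cS$ has index zero on $Y_r\times Y_{r'}$.
\end{proposition}

\begin{proof}
\step1 For $\pi\in L^r$ we have $\dv E\pi=\pi-G\pi$, with $G$ compact. Moreover, the
matrix $\nabla E\pi=-\nabla^2G\pi$ is symmetric. Lemmas~\ref{L:null}
and~\ref{L:neumann} therefore give, on $L^r\times\V_{r'}$,
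\begin{equation}\label{eq:E}
 a(E\pi,v)\simeq\int_\Om\nabla E\pi:\nabla v^\top
 \simeq\langle\dv E\pi,\dv v\rangle\simeq\langle\pi,\dv v\rangle .
\end{equation}

\step2 Let $\mu=2\eta$. Since
$\varepsilon(u):\varepsilon(v)=2\nabla u:\nabla v+2\nabla u:\nabla v^\top$,
Lemma~\ref{L:null} shows that
\[
 \cS(u,p)(v,q)\simeq\mu\,a(u,v)+\langle\mu\dv u-p,\dv v\rangle+\langle\dv u,q\rangle .
\]
We pass to the unknowns
\[
 \pi:=p/\mu-\dv u,\qquad w:=u-E\pi .
\]
By Lemma~\ref{L:neumann}, $(u,p)\mapsto(w,\pi)$ is an automorphism of $Y_r$, with
inverse $u=w+E\pi$, $p=\mu(\pi+\dv u)$. By Step 1,
\begin{align*}
 \cS(u,p)(v,q)&\simeq\mu\,a(w,v)+\mu\big[a(E\pi,v)-\langle\pi,\dv v\rangle\big]
   +\langle\dv w+\dv E\pi,q\rangle\\
 &\simeq\mu\,a(w,v)+\langle\dv w+\pi,q\rangle .
\end{align*}
After the further automorphism $(w,\pi)\mapsto(w,\dv w+\pi)$, the last form is the
direct sum of $\mu a$ on $\V_r\times\V_{r'}$ and the invertible pairing on
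$L^r\times L^{r'}$. It has index zero by Lemma~\ref{L:lap}.
\end{proof}

\subsection{$\cS$ is invertible}

\begin{proof}[Proof of Theorem~\ref{T:main}]
\step1 \emph{Case $2\le r\le s$.} Let $(u,p)$ be in the kernel of
$\cS:Y_r\to Y_{r'}^*$. Since $Y_r\subset Y_{r'}$, we may test with $(u,p)$ and obtain
$\eta\int_\Om|\varepsilon(u)|^2=0$. As $\Om$ is connected, $u$ is a rigid motion,
so $u\in Z$. Then $\langle p,\dv v\rangle=0$ for all $v\in(C_c^\infty)^n$, and $p$ is
constant. Thus the kernel is $\cN$.

By Proposition~\ref{P:index}, the range has codimension $\dim\cN$ in $Y_{r'}^*$. It
is contained in the annihilator $\cN^\perp=X_{r'}^*$, which has the same finite
codimension. So the two coincide, and $\cS:X_r\to X_{r'}^*$ is bijective. The open
mapping theorem gives the estimate.

\step2 \emph{Case $s'\le r<2$.} By \eqref{eq:S},
$\cS(u,p)(v,q)=\cS(v,-q)(u,-p)$. Up to these sign changes, the form on
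$X_r\times X_{r'}$ is therefore the form on $X_{r'}\times X_r$ with its arguments
exchanged. The latter is invertible by Step 1, and the spaces are reflexive.
\end{proof}

\section{The Full Navier Condition and the Range of $r$}\label{s:ext}

We first indicate how the two extensions treated in \cite{ANS} fit in, for
$s'\le r\le s$.

\begin{remark}[the case $u\cdot\nu\ne0$]
Let $h\in W^{1-1/r}_r(\bO)$, and let $\cF\in Y_{r'}^*$ satisfy
$\cF(z,c)=c\int_\bO h$ for $(z,c)\in\cN$. As in \cite{ANS}, extend $h$ to
$\tilde h\in W^1_r$ and put $u_0=\tilde hN\in(W^1_r)^n$. Then $u_0\cdot\nu=h$, and
$\cF-\cS(u_0,0)$ vanishes on $\cN$. Theorem~\ref{T:main} with this datum determines
$(u-u_0,p)$.
\end{remark}

\begin{remark}[friction]
Suppose that $\beta\ge0$ and that $\int_\bO\beta\,u\cdot v$ is compact on
$\V_r\times\V_{r'}$. This holds, for instance, if $\beta$ is bounded. Adding this
form to $\cS$ does not change the index. The proof of Theorem~\ref{T:main} then
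applies with $Z$ replaced by $\{z\in Z:\ \beta z=0\text{ a.e.\ on }\bO\}$.
\end{remark}

The fields $T_j$ also give a converse to Theorem~\ref{T:main}. For a different
argument in the plane, see \cite[\S1.1]{BS}.

\begin{proposition}[sharpness]\label{P:sharp}
Let $\Om$ be a bounded domain of class $W^{2-1/s}_s$, and let $n<s<r<\infty$. If
\eqref{eq:weak} is solvable in $X_r$ for every $\cF\in X_{r'}^*$, then $\Om$ is of
class $W^{2-1/r}_r$.
\end{proposition}

\begin{proof}
The embedding $X_{s'}\subset X_{r'}$ is injective and the spaces are reflexive. So
the restrictions of elements of $X_{r'}^*$ are dense in $X_{s'}^*$. The corresponding
solutions lie in $X_r$, and they are dense in $X_s$ by Theorem~\ref{T:main}. Since
$Z\subset\V_r$, it follows that $\V_r$ is dense in $\V_s$.

In particular, $T_1,\dots,T_n\in\V_s$ are uniform limits of fields in $\V_r$. By
\eqref{eq:frame}, the $T_j$ with $j\ge1$ span the tangent space at each $x\in\bO$.
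Hence there are $v_1,\dots,v_{n-1}\in\V_r$ that are linearly independent near $x$.
Their normalized vector product is of class $W^1_r$ near $x$, because $r>n$, and it
equals $\pm\nu$ on $\bO$ there. So $\nu$ is locally of class $W^{1-1/r}_r$, and the
same is true of $\nabla\omega=-(\nu_1,\dots,\nu_{n-1})/\nu_n$.
\end{proof}

\end{document}
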